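\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof for the extensible no-four-on-a-circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Ghosal and Goenka recently found a set $S \subset \Z^2$ that meets every circle and every line in at most three points and has $\Omega(n)$ points in $[n]^2$ for all large $n$. We give a short, self-contained proof of their theorem. The set is chosen by a greedy rule whose analysis needs a single weighted sum, with no variance estimates and no deletion step. An elementary count in the Gaussian integers replaces the theorem of Huxley and Konyagin used in the original proof.
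\end{abstract}

\maketitle

\section{Introduction}

Many questions in discrete geometry ask how large a subset of the grid $[n]^2$ can be if some small configuration is forbidden; see~\cite{JNNS} for a survey. In the \emph{extensible} form of such a question, one infinite set must be large in all of these grids at once. Erde~\cite[Problem~5]{Open} raised this question for collinear triples. Nagy, Nagy, and Woodroofe~\cite{NNW} obtained $\Omega(n/\log^{1+\eps} n)$ points in that setting, and Ghosal~\cite{Gho} improved this to $\Omega(n/\sqrt{\log n})$. Sets with more points allowed on each line are studied in~\cite{GJMN}.

In the no-four-on-a-circle problem of Erd\H{o}s and Purdy, the forbidden configurations are four points on a circle or on a line. Counting by columns shows that at most $3n$ points of $[n]^2$ can be chosen. Linear lower bounds were obtained algebraically by Thiele~\cite{Thi} and by Dong and Xu~\cite{DX}, and probabilistically by Ghosal, Goenka, and Keevash~\cite{GGK}; the bound $2n - o(n)$ is proved in~\cite{GGGKKP}. The extensible version was proposed in~\cite{GGK} and settled up to a constant factor by Ghosal and Goenka~\cite{GG}. The purpose of this note is to give a simpler proof of their theorem.

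\begin{theorem}[Ghosal and Goenka]
\label{thm:main}
    There is a set $S \subset \Z^2$ with no four points on a circle or a line, and a constant $c > 0$, such that $|S \cap [n]^2| \ge cn$ for every integer $n \ge 2$.
\end{theorem}

The proof in~\cite{GG}, which builds on~\cite{Gho}, samples each point $x$ with probability of order $1/|x|$ and then deletes a point from each forbidden quadruple. To control all scales together, it estimates both the mean and the variance of the numbers of collinear quadruples and of isosceles trapezia. For the other cyclic quadruples it relies on a strengthened form of a theorem of Huxley and Konyagin~\cite{HK}.

We keep the sampling density of~\cite{GG} and the classification of quadruples used in~\cite{GG,GGK}, and make two changes. First, we give the point $x$ the weight $|x|^{-3/4}$ and apply the method of conditional expectations of Erd\H{o}s and Selfridge~\cite{ES} (see also~\cite[Chapter~16]{AS}). When each quadruple is charged to its point nearest the origin, the same greedy choice turns out to be right for every $n$, so concentration is not needed. The weight also reduces the treatment of lines and trapezia to a few lines. Second, we count the remaining quadruples directly, in two ways, according to the size of the numerator and denominator of the cross-ratio. The only outside inputs are the divisor bound and textbook facts about quadratic fields.

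\begin{remark}
    Our count gives $O_\eps(D^{8/3+\eps})$ translation classes of cyclic lattice quadrilaterals of diameter at most $D$ that are not trapezia. This is weaker than the exponent $2 + 18/29$ that comes from the work of Huxley and Konyagin (see~\cite[Section~4]{GGK}). They were the first to obtain a saving of this kind, and we claim only a short route to a bound that suffices here.
\end{remark}

Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from one estimate, Lemma~\ref{lem:main}. Its two parts are proved in Sections~\ref{sec:sym} and~\ref{sec:asym}.

\vspace{8pt}

\paragraph{\textbf{Asymptotic notation.}}
The expressions $a = O(b)$, $a \lesssim b$, $b = \Omega(a)$, and $b \gtrsim a$ all mean that $a$ is at most an absolute constant times $b$. A subscript $\eps$ allows the constant to depend on $\eps$.

\vspace{8pt}

\paragraph{\textbf{Statement of AI use.}}
This note, including its proofs, was produced by an AI model.

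\section{Proof of the main result}
\label{sec:proof}

We identify $\Z^2$ with $\Z[i]$ and write $\N = \{1, 2, \dots\}$. Call a set of four points \emph{bad} if it lies on a line or a circle. Four points on a circle form a \emph{symmetric} cyclic quadruple if they can be split into two pairs spanning parallel chords, and an \emph{asymmetric} one otherwise.

List the points of $\N^2$ as $x_1, x_2, \dots$ in order of nondecreasing modulus. The words \emph{first} and \emph{last} refer to this order. Let $\cB(x)$ be the family of bad quadruples in $\N^2$ whose first point is $x$. Give each point the weight $\varphi(x) \defeq |x|^{-3/4}$, and give each quadruple $\tau$ the weight $\varphi(\tau)$ of its last point. If $\tau \in \cB(x)$ consists of $x, y_1, y_2, y_3$ in this order, put
\begin{equation}
\label{eqn:mu}
    \mu(\tau) \defeq \frac{\varphi(\tau)}{|y_1| |y_2| |y_3|} = \frac{1}{|y_1|\, |y_2|\, |y_3|^{7/4}}.
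\end{equation}

\begin{lemma}
\label{lem:main}
    For every $x \in \N^2$, the sum of $\mu(\tau)$
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item over all collinear or symmetric cyclic $\tau \in \cB(x)$ is $O(|x|^{-3/4})$, and
        \item over all asymmetric cyclic $\tau \in \cB(x)$ is $O(|x|^{-1})$.
    \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    By Lemma~\ref{lem:main}, there is $K \ge 1$ with $\sum_{\tau \in \cB(x)} \mu(\tau) \le K \varphi(x)$ for all $x \in \N^2$. Set $\alpha \defeq (2K)^{-1/3}$ and $p_x \defeq \alpha/|x|$. For $m \ge 1$ and any vector $q \in [0,1]^{\N^2}$ that agrees with $p$ in all but finitely many coordinates, define
    \begin{equation*}
        F_m(q) \defeq \sum_{j=1}^m \bigg( \varphi(x_j)\, q_{x_j} - \sum_{\tau \in \cB(x_j)} \varphi(\tau) \prod_{y \in \tau} q_y \bigg).
    \end{equation*}
    The series converge because $q$ is bounded by a constant multiple of $p$. The choice of $\alpha$ gives
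    \begin{equation}
    \label{eqn:start}
        F_m(p) = \sum_{j=1}^m p_{x_j} \bigg( \varphi(x_j) - \alpha^3 \sum_{\tau \in \cB(x_j)} \mu(\tau) \bigg) \ge \frac{\alpha}{2} \sum_{j=1}^m |x_j|^{-7/4}.
    \end{equation}

    Starting from $q = p$, we round the coordinates one at a time. At step $j$, consider
    \begin{equation*}
        L_j \defeq \varphi(x_j) - \sum_{\tau \ni x_j} \varphi(\tau) \prod_{y \in \tau \setminus \{x_j\}} q_y,
    \end{equation*}
    where $\tau$ runs over the bad quadruples in $\N^2$ containing $x_j$. If $L_j > 0$, set $q_{x_j} = 1$ and put $x_j$ into $S$. Otherwise set $q_{x_j} = 0$.

    The resulting set $S$ contains no bad quadruple. Indeed, if $x_j$ is the last point of a bad quadruple $\tau$ whose other points are in $S$, then $L_j \le \varphi(x_j) - \varphi(\tau) = 0$, so $x_j \notin S$.

    Every bad quadruple containing $x_j$ has its first point among $x_1, \dots, x_j$. Hence, for \emph{every} $m \ge j$, the function $F_m$ is affine in $q_{x_j}$ with the same slope $L_j$, and step $j$ does not decrease it. Now let $n \ge 2$, and let $x_1, \dots, x_m$ be the points of modulus at most $n$, so that $m \gtrsim n^2$. Put $T \defeq S \cap \{x_1, \dots, x_m\}$, a subset of $[n]^2$. If $q$ is the vector after step $m$, then \eqref{eqn:start} yields
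    \begin{equation*}
        \sum_{x \in T} \varphi(x) \ge F_m(q) \ge F_m(p) \ge \frac{\alpha}{2}\, m\, n^{-7/4} \gtrsim n^{1/4}.
    \end{equation*}
    On the other hand, $T$ has at most three points in the column $\{a\} \times \N$, each of weight at most $a^{-3/4}$, and $T$ meets at most $|T|$ columns. Thus
    \begin{equation*}
        \sum_{x \in T} \varphi(x) \le 3 \sum_{a=1}^{|T|} a^{-3/4} \le 12\, |T|^{1/4}.
    \end{equation*}
    Comparing the two bounds gives $|S \cap [n]^2| \ge |T| \gtrsim n$.
\end{proof}

\section{Collinear and symmetric cyclic quadruples}
\label{sec:sym}

A Gaussian integer $u$ is \emph{primitive} if its real and imaginary parts are coprime. In that case $\Z[i] \cap \R u = \Z u$ and $\Z[i] \cap \R iu = \Z iu$. As in~\cite{GG,GGK}, we describe lines and trapezia by a primitive direction.

\begin{proof}[Proof of Lemma~\ref{lem:main}~(a)]
    If $\tau \in \cB(x)$ is collinear, then its other three points are
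    \begin{equation}
    \label{eqn:line}
        x + ku, \qquad x + \ell u, \qquad x + mu
    \end{equation}
    for some primitive $u$ and nonzero integers $k, \ell, m$. If $\tau$ is symmetric cyclic, let $u$ be a primitive direction of two parallel chords. Their midpoints are distinct and lie on the diameter perpendicular to $u$, so they differ by a nonzero integer multiple of $iu/2$. The other three points of $\tau$ are therefore
    \begin{equation}
    \label{eqn:trap}
        x + ku, \qquad x + \tfrac12 (k + \ell + im) u, \qquad x + \tfrac12 (k - \ell + im) u,
    \end{equation}
    again with nonzero integers $k, \ell, m$. Changing the sign of $\ell$ if necessary, we may assume in \eqref{eqn:trap} that $|k + \ell| \ge |\ell|$.

    In both \eqref{eqn:line} and \eqref{eqn:trap}, the distances from $x$ to the three points are at least $|ku|/2$, $|\ell u|/2$, and $|mu|/2$, respectively. Put $r \defeq |x|$. Each $y \in \tau$ has $|y| \ge r$, and hence $5|y| \ge r + 2|y - x|$. By \eqref{eqn:mu},
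    \begin{equation*}
        \mu(\tau) \le \big(|y_1| |y_2| |y_3|\big)^{-5/4} \lesssim (r + |ku|)^{-5/4} (r + |\ell u|)^{-5/4} (r + |mu|)^{-5/4}.
    \end{equation*}
    In each of the two cases, $(u, k, \ell, m)$ determines $\tau$. The sum in question is thus at most a constant times
    \begin{equation*}
        \sum_{u \ne 0} \bigg( \int_0^\infty \frac{dt}{(r + t|u|)^{5/4}} \bigg)^3 = \sum_{u \ne 0} \bigg( \frac{4}{r^{1/4} |u|} \bigg)^3 \lesssim r^{-3/4}. \qedhere
    \end{equation*}
\end{proof}

\section{Asymmetric cyclic quadruples}
\label{sec:asym}

We use two standard consequences of the divisor bound $d(N) = O_\eps(N^\eps)$ \cite[Theorem~315]{HW}. For the second, compare~\cite[Lemma~3.5]{VW}; a proof is included for completeness.

\begin{lemma}
\label{lem:div}
    Let $\eps > 0$ and $M \ge 1$.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item A nonzero Gaussian integer of modulus at most $M$ has $O_\eps(M^\eps)$ divisors in $\Z[i]$.
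        \item If $A, B, C, k \in \Z \cap [-M, M]$ satisfy $k \ne 0$ and $\Delta \defeq B^2 - 4AC > 0$, then the equation $Ax^2 + Bxy + Cy^2 = k$ has $O_\eps(M^\eps)$ integer solutions with $|x|, |y| \le M$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In the ring of integers of a quadratic field, each rational prime is a product of at most two prime ideals, so a positive integer $N$ has at most $d(N)^2$ ideal divisors. Part (a) follows, since $z$ divides $|z|^2$ and $\Z[i]$ has four units.

    In (b), if $\Delta$ is a square, then the form is a product of two independent integral linear forms, whose values must divide $k$. Otherwise $A \ne 0$, and a solution is determined by the algebraic integer $\xi = 2Ax + By + y\sqrt{\Delta}$, which has norm $4Ak$. There are at most $d(4|Ak|)^2$ possibilities for the ideal $(\xi)$. Both $\xi$ and its conjugate are $O(M^2)$ in absolute value, so $M^{-2} \lesssim |\xi| \lesssim M^2$. The units of $\Q(\sqrt{\Delta})$ are $\pm \eta^j$ with $j \in \Z$, for some $\eta \ge (1 + \sqrt5)/2$. Each ideal therefore has $O(\log 2M)$ generators in this range.
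\end{proof}

Call $z = (z_1, z_2, z_3) \in \Z[i]^3$ a \emph{pinned triple} if $\{0, z_1, z_2, z_3\}$ is an asymmetric cyclic quadruple of diameter $|z_1 - z_2|$. Call it \emph{reduced} if, in addition, $\gcd(z_1, z_2, z_3) = 1$ in $\Z[i]$. With indices taken modulo $3$, define
\begin{equation*}
    s_j \defeq z_{j+1} - z_{j+2} \qquad \text{and} \qquad h(z) \defeq \max_j |z_j s_j|.
\end{equation*}
Thus $z_j$ and $s_j$ represent two chords with no common endpoint. The three nonzero products $z_j s_j$ sum to zero. Their ratios are, up to sign, cross-ratios of four concyclic points, and so are real. These products therefore generate an additive group $\Z w$ with $0 \ne w \in \Z[i]$, and we can write
\begin{equation}
\label{eqn:ptolemy}
    z_j s_j = a_j w, \qquad a_j \in \Z \setminus \{0\}, \qquad a_1 + a_2 + a_3 = 0, \qquad \gcd(a_1, a_2, a_3) = 1.
\end{equation}
For $H, W \in \{1, 2, 4, \dots\}$, let $\cA(H, W)$ be the set of reduced pinned triples with $H \le \max_j |a_j| < 2H$ and $W \le |w| < 2W$, and write $P \defeq HW$. Every chord has length between $1$ and $|s_3|$, so these triples satisfy
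\begin{equation}
\label{eqn:sizes}
    P \le h(z) < 4P, \qquad |z_j|, |s_j| < 4P, \qquad |s_3| \ge \sqrt{P}.
\end{equation}
We bound $|\cA(H, W)|$ in two ways. The first is efficient when $W$ is small.

\begin{lemma}
\label{lem:smallW}
    For every $\eps > 0$, we have $|\cA(H, W)| \lesssim_\eps P^\eps H W^2$.
\end{lemma}

\begin{proof}
    There are $O(HW^2)$ choices for $(a_3, w)$. Given these, $z_3 s_3 = a_3 w$ leaves $O_\eps(P^\eps)$ choices for $(z_3, s_3)$, by Lemma~\ref{lem:div}~(a). Put $X_j \defeq z_1 + z_2 + z_3 - 2z_j$, so that
    \begin{equation*}
        X_{j+2} + X_{j+1} = 2z_j, \qquad X_{j+2} - X_{j+1} = 2s_j, \qquad X_{j+2}^2 - X_{j+1}^2 = 4 a_j w.
    \end{equation*}
    Our choices have fixed $X_1$ and $X_2$, and $z$ is determined once $X_3$ is known. By the last identity, the integer $k \defeq \im(\overline{w} X_j^2)$ does not depend on $j$, so it is also fixed.

    If $k = 0$, then each $X_j$ lies on one of the two lines $\R\sqrt{w}$ and $\R i\sqrt{w}$. Two of them, say $X_{j+1}$ and $X_{j+2}$, lie on the same line. Then $z_j$ is parallel to $s_j$, contrary to asymmetry. Hence $k \ne 0$. Now $\im(\overline{w} X_3^2)$ is an integral quadratic form of discriminant $4|w|^2$ in the two coordinates of $X_3$. By \eqref{eqn:sizes}, Lemma~\ref{lem:div}~(b) applies with $M = O(P^3)$ and leaves $O_\eps(P^\eps)$ choices for $X_3$. Rescaling $\eps$ gives the claim.
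\end{proof}

The second bound is efficient when $H$ is small. It adapts the familiar idea of counting points on a conic through congruences modulo its coefficients (see, for example,~\cite{HB}).

\begin{lemma}
\label{lem:smallH}
    For every $\eps > 0$, we have $|\cA(H, W)| \lesssim_\eps P^\eps (H^2 + P)$.
\end{lemma}

\begin{proof}
    Taking greatest common divisors in $\Z[i]$, write
    \begin{equation*}
        \delta \defeq \gcd(s_1, s_2, s_3), \qquad b_j \defeq \gcd(s_j/\delta, a_j), \qquad s_j = \delta b_j e_j.
    \end{equation*}
    Then $b_1 e_1 + b_2 e_2 + b_3 e_3 = 0$. The three terms have no common factor, so they are pairwise coprime. By \eqref{eqn:ptolemy}, $\delta$ divides every $a_j w$, and hence divides $w$. Next, $e_j$ divides $(a_j/b_j)(w/\delta)$ and is coprime to $a_j/b_j$, so it divides $w/\delta$. It follows that $\delta e_1 e_2 e_3$ divides $w$. With \eqref{eqn:sizes}, this gives
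    \begin{equation}
    \label{eqn:e1e2}
        |e_1 e_2| \le \frac{|w|}{|\delta e_3|} = \frac{|b_3| |w|}{|s_3|} \le 2 |b_3| \sqrt{W/H}.
    \end{equation}

    Fix the $a_j$, their divisors $b_j$, and the power of two $E$ with $E \le |e_2| < 2E$. Since $|e_2| < 2W$, Lemma~\ref{lem:div}~(a) shows that this can be done in $O_\eps(P^\eps H^2)$ ways. The fraction $e_1/e_2$ now determines $s_1 : s_2 : s_3$, because $s_1 + s_2 + s_3 = 0$. By \eqref{eqn:ptolemy} it then determines $z_1 : z_2 : z_3$, and so determines the reduced triple $z$ up to a unit.

    By \eqref{eqn:e1e2}, the possible fractions lie in a disc of radius $2|b_3| E^{-2} \sqrt{W/H}$. Suppose that $e_1/e_2$ and $e_1'/e_2'$ are two different ones. As $b_3$ divides both $b_1 e_1 + b_2 e_2$ and $b_1 e_1' + b_2 e_2'$, and is coprime to $b_1$, it divides $e_1 e_2' - e_1' e_2$. Consequently
    \begin{equation*}
        \bigg| \frac{e_1}{e_2} - \frac{e_1'}{e_2'} \bigg| \ge \frac{|b_3|}{4E^2}.
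    \end{equation*}
    Comparing areas, there are $O(1 + W/H)$ possible fractions. Since $H^2(1 + W/H) = H^2 + P$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}~(b)]
    Since $\min\{HW^2, H^2\} \le (HW^2)^{2/3} (H^2)^{1/3} = P^{4/3}$, Lemmas~\ref{lem:smallW} and~\ref{lem:smallH} together give $|\cA(H, W)| \lesssim_\eps P^{4/3 + \eps}$. Every pinned triple has the form $\kappa z$ with $z$ reduced and $0 \ne \kappa \in \Z[i]$, and $h(\kappa z) = |\kappa|^2 h(z)$. Taking $\eps = 1/48$ and summing over powers of two $H$ and $W$, we obtain
    \begin{equation}
    \label{eqn:zeta}
        \sum_{z \text{ pinned}} h(z)^{-11/8} \lesssim \sum_{\kappa \ne 0} |\kappa|^{-11/4} \sum_{H, W} (HW)^{-1/48} < \infty.
    \end{equation}

    Let $\tau \in \cB(x)$ be asymmetric cyclic, with points $x, y_1, y_2, y_3$ in order. Choose a longest chord of $\tau$, and translate one of the other two points to the origin. This produces a pinned triple $z$, and each pinned triple arises from at most four quadruples containing $x$. Of two chords of $\tau$ with no common endpoint, the one through $y_3$ has length at most $2|y_3|$ and the other has length at most $2|y_2|$. Hence $h(z) \le 4|y_2||y_3|$, and \eqref{eqn:mu} gives
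    \begin{equation*}
        \mu(\tau) \le |x|^{-1} \big(|y_2| |y_3|\big)^{-11/8} \lesssim |x|^{-1} h(z)^{-11/8}.
    \end{equation*}
    Summing over $\tau$ and applying \eqref{eqn:zeta} completes the proof.
\end{proof}

\end{document}
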